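# One Plücker relation for the multiple Horn problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev, Berenstein, Gurenkova and Li proved that the maximal multipath weights of three concatenated planar networks satisfy the trace equalities, the rhombus inequalities and the tetrahedron equalities. We prove this by adding $n+2$ vertices to the network and taking degrees in one three-term Plücker relation. The same relation proves their conjecture on singular values of matrix products for every $n$. We also give short proofs of their theorems on the octahedron recurrence and on the concentration of Duistermaat–Heckman measures.

## 1. The theorem and its background

### Statement

A *planar network of rank $n$* is a finite graph embedded in a strip. Its edges run strictly from left to right, and it has $n$ sources on the left boundary and $n$ sinks on the right boundary, numbered from bottom to top. Edges have weights in $\mathbb R\cup\{-\infty\}$. Its *tropical singular values* $\lambda_1,\dots,\lambda_n$ are defined by letting $\lambda_1+\dots+\lambda_r$ be the largest total weight of $r$ vertex-disjoint paths from sources to sinks.

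Concatenate three such networks $\Pi_1,\Pi_2,\Pi_3$. Let $V_0$ be the sources of $\Pi_1$, and let $V_j$ be the sinks of $\Pi_j$. Put
$$\Delta=\{\alpha=(\alpha_0,\alpha_1,\alpha_2,\alpha_3)\in\mathbb Z_{\ge0}^4:\ \alpha_0+\dots+\alpha_3=n\}.$$
A *family of type $\alpha$* consists of $n$ vertex-disjoint paths starting in $V_0$, of which $\alpha_j$ end in $V_j$. The paths ending in $V_0$ have length zero. Let $m(\alpha)$ be the largest weight of such a family, or $-\infty$ if there is none. The number $m_{i,j,k}$ of [ABGL] is $m(n-i-j-k,i,j,k)$.

Let $\mathbf e_0,\dots,\mathbf e_3$ be the unit vectors of $\mathbb Z^4$. Given a function $f$ on $\Delta$ and $\beta\in\mathbb Z^4_{\ge0}$ with sum $n-2$, write $f_{ab}=f(\beta+\mathbf e_a+\mathbf e_b)$. Consider the condition
$$f_{ab}+f_{cd}\le\max\{f_{ac}+f_{bd},\ f_{ad}+f_{bc}\}\quad\text{for all }\beta\text{ and all }a,b,c,d\in\{0,1,2,3\}.\tag{$\star$}$$
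Repeated indices are allowed.

- Four distinct indices give the *tetrahedron equalities*: the largest of the three sums is attained at least twice.
- Taking $a=b$ with $a,c,d$ distinct gives the *rhombus inequalities* $f_{aa}+f_{cd}\le f_{ac}+f_{ad}$, for all small rhombi, including the interior ones.

For real $f$, every other instance of $(\star)$ is trivial or is a sum of two rhombus inequalities.

For real $f$ and $i<j$, let $\partial_{ij}f\in\mathbb R^n$ list the successive differences of $f((n-r)\mathbf e_i+r\mathbf e_j)$, $r=0,\dots,n$. Put
$$\partial f=(\partial_{01}f,\ \partial_{12}f,\ \partial_{23}f,\ \partial_{02}f,\ \partial_{13}f,\ \partial_{03}f).$$
The entries of $\partial_{ij}f$ sum to $f(n\mathbf e_j)-f(n\mathbf e_i)$, so $\partial f$ automatically satisfies the *trace equalities*. The set $\mathrm{mHorn}^{\rm trt}$ of [ABGL] is therefore
$$\mathsf{Trt}=\{\partial f:\ f\in\mathbb R^\Delta\text{ satisfies }(\star)\}.$$

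**Main Theorem** ([ABGL, Theorems 2.6, 3.6, 3.7]). *The function $m$ satisfies $(\star)$. If the tropical singular values $\lambda,\mu,\nu,\rho,\sigma,\tau$ of*
$$\Pi_1,\quad \Pi_2,\quad \Pi_3,\quad \Pi_1\Pi_2,\quad \Pi_2\Pi_3,\quad \Pi_1\Pi_2\Pi_3$$
*are real, then $m$ is real and $(\lambda,\mu,\nu,\rho,\sigma,\tau)=\partial m\in\mathsf{Trt}$.*

### Known proofs

The case of two networks is due to Alekseev, Podkopaeva and Szenes [APS1].

The proof in [ABGL] superimposes two path families and constructs a canonical decomposition of their union. It counts the components joining each pair $V_i,V_j$, splits the resulting auxiliary graph into paths and cycles, and reorients them. Rhombi and tetrahedra are treated separately. Related double-flow arguments appear in [DKK].

The shortest other route I know is through discrete convex analysis. After each vertex is split in two, $m$ is the value function of a flow problem. It is therefore M-concave by Murota's network theorem [M], and M-concavity implies $(\star)$. The direct proof of that theorem decomposes the difference of two optimal flows and augments along a path. M-concavity also arises by tropicalizing stable polynomials [Br], extending work of Speyer [S].

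### What is new

Section 2 proves the Main Theorem without comparing, decomposing or rerouting two path families, and without distinguishing rhombi from tetrahedra. The idea is that **the six numbers in $(\star)$ are the degrees of six maximal minors of a single $n\times(n+2)$ matrix**.

The ingredients are classical, and both are proved below: Lindström's lemma [L] and the three-term Plücker relation. Taking valuations in Plücker relations is the idea behind the valuated matroids of Dress and Wenzel [DW].

The later sections are not needed for the Main Theorem. They give three further results.

- Section 3 proves Conjecture 2 of [ABGL], with error $O(1/s)$. It is proved there for $n=2$, and I know of no earlier proof for general $n$.
- Section 4 gives a self-contained proof of the octahedron recurrence [ABGL, Theorem 2.7].
- Section 5 proves the concentration theorem [ABGL, Theorem 2.9], including for spectra with repeated entries.

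We do not treat the sufficiency conjecture (Conjecture 1) or the interpretation by potentials (Theorem 2.8) of [ABGL].

## 2. Proof of the Main Theorem

### Two determinant identities

Take vectors $u_1,\dots,u_{n-2},t_1,\dots,t_4$ in $n$-space over a field, and write $[pq]=\det(u_1,\dots,u_{n-2},t_p,t_q)$. Then
$$[12][34]=[13][24]-[14][23].\tag{1}$$
If the $u_i$ are dependent, all terms vanish. Otherwise, pass to the quotient by their span, where (1) is the elementary identity for four vectors in a plane.

Next, take a finite acyclic directed graph with $n$ distinguished *sources*, which have no incoming edges. Give each edge $e$ a variable $z_e$. Define vectors $X_v\in\mathbb Z[z]^n$ as the standard basis vectors at the sources, and by $X_v=\sum_{e:u\to v}z_eX_u$ at all other vertices. Lindström's lemma says that, for distinct vertices $v_1,\dots,v_n$,
$$\det(X_{v_1},\dots,X_{v_n})=\sum_P\operatorname{sgn}(P)\prod_{e\in P}z_e.\tag{2}$$
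Here $P$ runs over the families of disjoint paths from the sources onto $\{v_1,\dots,v_n\}$, and $\operatorname{sgn}(P)$ is the sign of the induced permutation.

To prove (2), order the vertices topologically, with the sources first. The identity is clear if every $v_i$ is a source. Otherwise let $v$ be the last of the $v_i$. Both sides satisfy
$$D(\dots,v,\dots)=\sum_{e:u\to v,\ u\notin\{v_1,\dots,v_n\}}z_e\,D(\dots,u,\dots).$$
On the left this is multilinearity. On the right it is deletion of the last edge of the path to $v$, a vertex that no other path can reach. Induction on the sum of the positions of the $v_i$ proves (2).

### The inequality $(\star)$

Delete the edges of weight $-\infty$. Form a list of $n+2$ indices: each $j$ repeated $\beta_j$ times, followed by $a,b,c,d$. **For each entry $j$ of the list, add a new vertex, with an edge of weight $0$ into it from every vertex of $V_j$.** Let $u_1,\dots,u_{n-2},t_1,\dots,t_4$ be the vectors $X_v$ at the new vertices, in this order.

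Give $z_e$ degree equal to the weight of $e$. The degree of a polynomial is the largest degree of its monomials, and $\deg0=-\infty$. Degrees add under multiplication, since the product of the two top-degree parts is nonzero.

Apply (2) to $[12]$. Distinct families give distinct monomials, so nothing cancels. Deleting the last edge of each path maps these families onto the families of type $\beta+\mathbf e_a+\mathbf e_b$, and preserves weights. Hence $\deg[12]=m_{ab}$, and likewise for the other five brackets. Taking degrees in (1) gives
$$m_{ab}+m_{cd}\le\max\{m_{ac}+m_{bd},\ m_{ad}+m_{bc}\}.$$

### The boundary values

If $\tau$ is real, some family of type $n\mathbf e_3$ has finite weight. Truncating its paths shows that every $m(\alpha)$ is finite.

For $i<j$, a family of type $(n-r)\mathbf e_i+r\mathbf e_j$ is an arbitrary family of type $n\mathbf e_i$, followed by any $r$ disjoint paths from $V_i$ to $V_j$. So $\partial_{ij}m$ lists the tropical singular values of $\Pi_{i+1}\cdots\Pi_j$. This completes the proof of the Main Theorem. ∎

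The proof does not use planarity, and it works unchanged for any number of networks.

## 3. The same argument for matrices

Write $\operatorname{sv}_1(g)\ge\dots\ge\operatorname{sv}_n(g)$ for the singular values of $g$. For $A,B,C\in\mathrm{GL}_n(\mathbb C)$ and $s>0$, let $H_s(A,B,C)\in\mathbb R^{6n}$ list the vectors $s^{-1}\log\operatorname{sv}$ of $A,B,C,AB,BC,ABC$. Distances are taken in the maximum norm.

**Theorem 2.** *There is a constant $c_n$ such that, for all $A,B,C$ and all $s>0$,*
$$\operatorname{dist}\big(H_s(A,B,C),\mathsf{Trt}\big)\le c_n/s.$$

Conjecture 2 of [ABGL] asserts that this distance tends to zero uniformly. The function $F$ below is an Archimedean analogue of the function on triples of lattices studied by Kamnitzer [K], following Speyer. Related approximate Plücker relations are studied in [BHKL].

*Proof.* Put $(g_0,g_1,g_2,g_3)=(I,A,AB,ABC)$. Let $F(\alpha)>0$ be the largest absolute value of a determinant having, for each $j$, exactly $\alpha_j$ columns chosen from $\{g_jy:\|y\|=1\}$. Put $f=s^{-1}\log F$. We have
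$$F((n-r)\mathbf e_i+r\mathbf e_j)=|\det g_i|\prod_{k\le r}\operatorname{sv}_k(g_i^{-1}g_j),$$
because Hadamard's inequality gives the upper bound and singular vectors attain it. Thus $\partial f=H_s(A,B,C)$.

For any linear forms $\ell,\ell'$ on $\mathbb C^n$, some unit vector $y$ satisfies
$$|\ell(y)\ell'(y)|\ge\tfrac12\|\ell\|\,\|\ell'\|.\tag{3}$$
Indeed, after rescaling, nonzero forms are represented by unit vectors $p,q$ with $\langle p,q\rangle\ge0$. Then $y=(p+q)/\|p+q\|$ works.

Take two determinants attaining $F_{ab}$ and $F_{cd}$. Using (3), make their $n-2$ columns belonging to $\beta$ agree, one column at a time. Each step loses at most a factor $2$ in their product. Now (1) gives
$$F_{ab}F_{cd}\le2^{n-2}(F_{ac}F_{bd}+F_{ad}F_{bc}).$$
So $f$ satisfies $(\star)$ with additive error at most $(n-1)(\log2)/s$.

In each instance of $(\star)$, keep only a term on the right that is largest at $f$. This gives one of finitely many homogeneous linear systems $Lh\le0$, all of whose solutions satisfy $(\star)$. Hoffman's bound [H] states that
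$$\operatorname{dist}(f,\{h:Lh\le0\})\le c(L)\,\|(Lf)_+\|_\infty,$$
with $c(L)$ depending only on $L$. Applying the linear map $\partial$ proves the theorem. ∎

## 4. The octahedron recurrence

The *octahedron recurrence* is the condition
$$f_{02}+f_{13}=\max\{f_{01}+f_{23},\ f_{03}+f_{12}\}\quad\text{for all }\beta.\tag{4}$$
Let $\mathsf{Oct}$ be the set of all $\partial f$ with $f\in\mathbb R^\Delta$ satisfying $(\star)$ and (4). It is a finite union of polyhedral cones, so it is closed.

The *standard network* has $n$ horizontal lines and $l-1$ slanted edges from line $l$ down to line $l-1$. On each line $l<n$, arrivals and departures alternate, starting with an arrival. Contract each segment from an arrival to the next departure. This does not affect disjointness of paths, and it gives the triangular grid with vertices $(l,i)$, $1\le i\le l\le n$, and edges
$$(l,i)\to(l,i+1),\qquad (l,i)\to(l-1,i)\qquad(i<l).$$
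Source $l$ is attached to $(l,1)$, and sink $l$ to $(l,l)$. We call $l$ the height and $i$ the column.

There is exactly one family of disjoint paths from the sources $[l-i+1,l]$ to the sinks $[1,i]$. Its $j$-th path runs right to column $j$ and then descends. It covers exactly the vertices
$$T_{l,i}=\{(l',i'):l'\le l,\ i'\le i\}.$$
For real weights, write the weight of this family as $\Lambda^l_1+\dots+\Lambda^l_i$. This defines the *pattern* $\Lambda$. The weighting is *Gelfand–Zeitlin* if
$$\Lambda_i^l\ge\Lambda_i^{l-1}\ge\Lambda_{i+1}^l\qquad(i<l).\tag{5}$$

We may assume that the weights sit on the vertices of the grid. Vertex weights $x_{l,i}$ are a special case of edge weights, and they give
$$\Lambda_i^l=x_{i,i}+x_{i+1,i}+\dots+x_{l,i}.\tag{6}$$
So they produce a space of source-to-sink path weights of dimension $n(n+1)/2$. Arbitrary edge weights produce no larger space. Indeed, shifting weight from the incoming to the outgoing edges of inner vertices clears all horizontal edges except the last on each line, leaving $n(n+1)/2$ edges.

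**Theorem 3** ([ABGL, Theorem 2.7]). *For three standard networks with Gelfand–Zeitlin weights, $m$ satisfies (4). It is determined by its values on the two faces $\alpha_1\alpha_3=0$, and also by its values on the two faces $\alpha_0\alpha_2=0$.*

For one network, let $W(I,J)$ be the largest weight of disjoint paths from the sources $I$ onto the sinks $J$.

**Lemma 4.** *Under (5), $W(I,J)$ does not decrease when a sink is lowered, or a source is raised, to an unoccupied adjacent position.*

*Proof.* These moves are in the spirit of [APS1].

*Sinks.* Let $j+1\in J$ and $j\notin J$. The path to sink $j+1$ enters column $j+1$ at some height $l$ and then descends. No path visits column $j$ below height $l$, since it would either end at sink $j$ or meet this descent. So we can reroute the path down column $j$. By (6), the gain is $\Lambda_j^{l-1}-\Lambda_{j+1}^l\ge0$.

*Sources.* We prove the claim for families starting in any one column $i$, by downward induction on $i$. The case $i=n$ is vacuous. Suppose a path $p$ starts at $(l,i)$ and none starts at $(l+1,i)$.

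If $(l+1,i)$ is unused, prepend it to $p$. The gain is $x_{l+1,i}=\Lambda_i^{l+1}-\Lambda_i^l\ge0$.

Otherwise some path $q$ runs $(l+2,i)\to(l+1,i)\to(l+1,i+1)$. Give the vertex $(l+1,i)$ to $p$, and let $q$ leave column $i$ at height $l+2$. The weight in column $i$ is unchanged. In the remaining columns, one starting point must move from $(l+1,i+1)$ to $(l+2,i+1)$, where no path entered before. By induction this causes no loss. ∎

*Proof of Theorem 3.* Take an optimal family of type $\alpha$. Let $J_j\subseteq V_j$ be the set of vertices it visits, and let $I_j\subseteq J_j$ be those from which it continues. Its weight is $\sum_{j=1}^3W_j(I_{j-1},J_j)$, where $W_j$ refers to $\Pi_j$.

First replace each $I_j$ by the highest $|I_j|$ elements of $J_j$. Then replace each $J_j\setminus I_j$ by $[1,\alpha_j]$. By Lemma 4, neither step decreases the sum. So some optimal family ends at the lowest $\alpha_j$ vertices of each $V_j$.

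Order the vertices of $V_0\cup\dots\cup V_3$ first by $j$ and then by height. Let $M(\alpha)$ be the determinant (2) at these lowest vertices, in this order. Then $\deg M(\alpha)=m(\alpha)$. Disjoint paths keep their vertical order, and those that stop at $V_j$ are the lowest ones there. Hence every sign in this instance of (2) is positive.

As in [ABGL, §4.4], apply (1) with the $u_i$ the columns of $M(\beta)$ and with $t_{j+1}$ the vector at vertex $\beta_j+1$ of $V_j$. Sorting the columns changes all three products by the same sign, so
$$M_{02}M_{13}=M_{01}M_{23}+M_{03}M_{12}.$$
All coefficients are nonnegative, so taking degrees gives (4).

Finally, solving (4) for $m_{13}$ determines $m$ from the faces $\alpha_1\alpha_3=0$, by induction on $\alpha_1+\alpha_3$. Solving for $m_{02}$ treats the other two faces in the same way. ∎

## 5. Concentration of the Duistermaat–Heckman measure

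Let $\mathcal B$ be the group of complex lower triangular matrices with positive diagonal, with its standard Poisson structure. The matrices with singular values $e^\lambda$ form a symplectic leaf. Let $\mathcal L_\lambda$ be its Liouville measure, normalized to have mass one.

Fix nonincreasing $\lambda,\mu,\nu\in\mathbb R^n$. Let $A,B,C$ be independent with laws $\mathcal L_{s\lambda},\mathcal L_{s\mu},\mathcal L_{s\nu}$. The law of $H_s(A,B,C)$ is the normalized Duistermaat–Heckman measure of [ABGL]. Let $\mathsf{Oct}_{\lambda,\mu,\nu}$ be the part of $\mathsf{Oct}$ whose first three components are $\lambda,\mu,\nu$.

**Theorem 5** ([ABGL, Theorem 2.9]). *As $s\to\infty$, the distance from $H_s(A,B,C)$ to $\mathsf{Oct}_{\lambda,\mu,\nu}$ tends to zero in probability.*

We follow the strategy of [APS2] and [ABGL]. An elementary estimate (Step 1) replaces the theorem of [ALL] on tropical limits of Ginzburg–Weinstein maps. A coupling (Step 4) handles all spectra at once.

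We use two published facts about Liouville measures. Write $b^{(l)}$ for the upper left $l\times l$ block of $b$. The *$s$-pattern* of $b\in\mathcal B$ is $\Lambda_i^l=s^{-1}\log\operatorname{sv}_i(b^{(l)})$. For a compactly supported, unitarily invariant probability law $p$ on Hermitian matrices, put
$$p^{[s]}=\int\mathcal L_{s\operatorname{eig}(a)}\,dp(a).$$

**(P1)** The $s$-pattern of $b\sim p^{[s]}$ has the same law as $(\operatorname{eig}_i(a^{(l)}))_{i\le l}$ for $a\sim p$ [AM, Theorems 1.2 and 1.4]. This law is supported on the cone (5). It has a density if $p$ does, by [GS] and Weyl's integration formula.

**(P2)** We have $(p*q)^{[s]}=p^{[s]}*q^{[s]}$, with additive convolution on the left and convolution in $\mathcal B$ on the right. This is the hyperbolic Duflo theorem [AMW, §6].

*Proof of Theorem 5.*

**Step 1: corner minors.** Suppose $b=b_s\in\mathcal B$ has a fixed $s$-pattern $\Lambda$ satisfying (5) strictly. Let $D_{l,i}$ be its minor with rows $[l-i+1,l]$ and columns $[1,i]$. We claim that, as $s\to\infty$,
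$$|D_{l,i}|=(1+o(1))\,e^{s(\Lambda_1^l+\dots+\Lambda_i^l)}.\tag{7}$$

Let $E_d^l\subseteq\mathbb C^l\subseteq\mathbb C^n$ be spanned by the left singular vectors of $b^{(l)}$ for its $d$ smallest singular values. The restriction of $b^*$ to $\mathbb C^l$ is $(b^{(l)})^*$. So, for $d<l$ and a unit vector $y\in E_d^{l-1}$,
$$e^{s\Lambda_{l-d}^{l}}\,\|y-\operatorname{proj}_{E_d^l}y\|\ \le\ \|b^*y\|\ \le\ e^{s\Lambda_{l-d}^{l-1}}.$$
Thus the distance between the $d$-planes $E_d^{l-1}$ and $E_d^l$ tends to zero. Since $E_d^d=\mathbb C^d$, we get $E_d^l\to\mathbb C^d$.

Take $d=l-i$ and pass to orthogonal complements. The top $i$-dimensional left singular space of $b^{(l)}$ then tends to the coordinate space on $[l-i+1,l]$.

The pattern of $b^{-1}$ also satisfies (5) strictly. The same argument for $b^{-1}$, with $d=i$, shows that the top $i$-dimensional right singular space of $b^{(l)}$ tends to $\mathbb C^i$.

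So $D_{l,i}$ is a matrix coefficient of $\wedge^ib^{(l)}$ between unit vectors that approach its top singular vectors, up to phase. Therefore $|D_{l,i}|/\|\wedge^ib^{(l)}\|\to1$, which is (7).

**Step 2: generic patterns.** For large $s$, put
$$z_{l,i}=\frac{D_{l,i}D_{l-1,i-1}}{D_{l,i-1}D_{l-1,i}}\quad(i<l),\qquad z_{i,i}=\frac{D_{i,i}}{D_{i,i-1}},$$
where $D_{l,0}=1$. Then $D_{l,i}=\prod_{v\in T_{l,i}}z_v$.

The path matrix of the grid with multiplicative vertex weights $z_v$ is lower triangular, and by (2) it has the same minors $D_{l,i}$ as $b$. These minors determine the entries in lexicographic order, since $D_{l,i}$ equals $b_{l,i}D_{l-1,i-1}$ plus a polynomial in earlier entries. So the path matrix is $b$. By (7), $s^{-1}\log|z_v|\to x_v$, where $x$ corresponds to $\Lambda$ by (6).

Now let $A_s,B_s,C_s$ have fixed patterns satisfying (5) strictly. Assume that distinct sets of vertices in the three grids have distinct total $x$-weights. By (2) and planarity, each minor of each of the six products is a sum over disjoint path families, with all signs positive. Unless the sum is empty, one term dominates exponentially after equal monomials are collected. So $s^{-1}\log|\text{minor}|$ tends to the largest weight of such a family.

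The product of the top $r$ singular values of a matrix is within a factor $\binom nr$ of the largest absolute value of its $r\times r$ minors. The Main Theorem and Theorem 3 now give
$$H_s(A_s,B_s,C_s)\longrightarrow\partial m\in\mathsf{Oct}.$$

**Step 3: laws with densities.** Let $A_1',A_2',A_3'$ be independent with laws $q_j^{[s]}$, where each $q_j$ has a density. By (P1), the joint law of their patterns has a density and does not depend on $s$. Along any sequence $s\to\infty$, we may therefore couple the matrices so that their patterns stay fixed. Step 2 applies outside finitely many hyperplanes, hence almost surely. Thus
$$\operatorname{dist}(H_s(A_1',A_2',A_3'),\mathsf{Oct})\to0\quad\text{in probability}.\tag{8}$$

**Step 4: fixed spectra.** Let $p_1,p_2,p_3$ be the invariant laws on Hermitian matrices with spectra $\lambda,\mu,\nu$. Fix $\eta>0$, and let $u$ be the uniform law on Hermitian matrices of operator norm at most $\eta$. Take $q_j=p_j*u$ in Step 3.

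Starting from $Y_0=I$, we construct $A_j\sim p_j^{[s]}$ and $Y_j\sim(u^{*j})^{[s]}$ with
$$Y_{j-1}A_j'=A_jY_j\qquad(j=1,2,3),$$
such that $A_1,\dots,A_j,Y_j,A'_{j+1},\dots,A'_3$ are independent. By (P2), $Y_{j-1}A_j'$ has law $p_j^{[s]}*(u^{*j})^{[s]}$. Using fresh randomness, sample $(A_j,Y_j)$ from the product of these two laws, conditioned on $A_jY_j=Y_{j-1}A_j'$. This gives the required laws and independence.

So $(A_1,A_2,A_3)$ has the law of $(A,B,C)$, and
$$A'_{i+1}\cdots A'_j=Y_i^{-1}A_{i+1}\cdots A_jY_j,\qquad\|Y_j^{\pm1}\|\le e^{3s\eta}.$$
Hence $H_s(A_1,A_2,A_3)$ and $H_s(A_1',A_2',A_3')$ differ by at most $6\eta$. Since $\eta$ is arbitrary, (8) holds for $(A,B,C)$ too.

Finally, $H_s(A,B,C)$ lies in a compact set $Q$, independent of $s$, whose points have first three components $\lambda,\mu,\nu$. The points of $Q$ at distance at least $\varepsilon$ from $\mathsf{Oct}_{\lambda,\mu,\nu}$ form a compact set disjoint from the closed set $\mathsf{Oct}$. This compact set is at positive distance from $\mathsf{Oct}$, so its probability tends to zero. ∎
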